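\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\tz}{\tilde z}
\newcommand{\tH}{\tilde H}
\newcommand{\tJ}{\tilde J}
\newcommand{\WW}{\widehat W}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\HF}{\operatorname{HF}}
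\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\htop}{\operatorname{h_{\scriptscriptstyle top}}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[The Lower Bound on Barcode Entropy]{A Short Proof of the Lower
  Bound on the Barcode Entropy of Reeb Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  By a theorem of \c{C}ineli, Ginzburg, G\"urel and Mazzucchelli, the
  barcode entropy of the Reeb flow on the boundary of a Liouville
  domain is at least the topological entropy of every compact
  hyperbolic invariant set. We give a short proof of this theorem. The
  uniform energy bound for Floer cylinders is obtained from the
  Cauchy--Schwarz inequality and a second action functional, which is
  nearly constant along a cylinder of small energy. The argument needs
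  no pointwise estimate uniform in the period and no reduction to
  locally maximal sets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The purpose of this paper is to simplify the proof of the main result
of \cite{CGGM:Reeb}: a hyperbolic set of a Reeb flow forces the
barcode of symplectic homology to grow at least at the rate of its
topological entropy.

Barcode entropy was defined for Hamiltonian diffeomorphisms in
\cite{CGG}, for geodesic flows in \cite{GGM}, and for Reeb flows in
\cite{FLS}. The lower bounds in \cite{CGG,GGM,CGGM:Reeb} share one
scheme, which goes back to \cite{CGG} and which we also follow. A
hyperbolic set produces many periodic orbits. A crossing energy
theorem, a type of result originating in \cite{GG}, says that the
Floer cylinders attached to these orbits have energy bounded away from
zero independently of the period. Such orbits then account for bars of
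a definite length.

For Reeb flows the middle step is the hard one. The Floer equation is
written for a Hamiltonian $h(r)$ of the radial coordinate, whose flow
on the level $r$ is the Reeb flow with speed $h'(r)$. Along a very
long approximate orbit, $r$ may drift slowly into the region where
$h'=0$, and there hyperbolicity gives no information. In
\cite{CGGM:Reeb} the drift is excluded by the Location Constraint
Theorem, \cite[Thm.\ 6.1]{CGGM:Inv}, which assumes that $h'''\geq 0$.
That theorem is combined with monotonicity for holomorphic curves and
a pointwise bound on $\p_s u$ in terms of the energy. The hyperbolic
set is first replaced by a locally maximal one, by means of the
variational principle and the non-uniformly hyperbolic theory of
\cite{LY}. The cylinders that do and do not leave an isolating
neighborhood are then treated separately. The notes \cite{CGGM:Notes}
survey the subject, and \cite{Fe,Ah} adapt this proof to wrapped Floer
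homology and to relative symplectic cohomology. We know of no other
proof for general Reeb flows.

Three observations allow us to drop all of these ingredients. First,
it is enough to look at one well-chosen loop of the cylinder in each
unit interval of the $s$-axis, and these loops are controlled by the
energy through the Cauchy--Schwarz inequality. Second, the one-form
$f(r)\alpha$, with $f$ a suitable cut-off function, defines a second
action functional. It varies along a cylinder by at most a constant
times the energy, and it penalizes the drift of $r$. Third, an
induction along the chosen loops shows that each of them shadows the
orbit we started from, so local maximality never enters.

An auxiliary action functional built from a cut-off one-form was used
by Cieliebak, Frauenfelder and Paternain, \cite[Sect.\ 4]{CFP}, to
bound the Lagrange multiplier in Rabinowitz Floer theory. Ours is a
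variant of it, put to a different use. The idea of treating the loops
of a Floer cylinder as pseudo-orbits and shadowing them is taken from
\cite{CGG,CGGM:Inv,CGGM:Reeb}.

\subsection{Main definitions and results}
Let $W$ be a Liouville domain, $\alpha$ the contact form on $M=\p W$,
and $\varphi^t$ the flow of its Reeb vector field $R$. Fix any field
$\F$. The ungraded filtered symplectic homology spaces $\SH^T(\alpha)$
over $\F$ form a persistence module; see \cite{FLS,CGGM:Reeb} and
Section \ref{sec:SH}. Write $\fb_\eps(T)$ for the number of its bars
that begin below $T$ and are longer than $\eps$. All logarithms,
including the one in topological entropy, have base 2, and
$\log^+=\max\{0,\log\}$.

\begin{Definition}
  The \emph{$\eps$-barcode entropy} and the \emph{barcode entropy} of
  $\alpha$ are
  $$
  \hbar_\eps(\alpha)=\limsup_{T\to\infty}\frac{\log^+\fb_\eps(T)}{T}
  \quad\text{and}\quad
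  \hbar(\alpha)=\lim_{\eps\to 0^+}\hbar_\eps(\alpha)
  =\sup_{\eps>0}\hbar_\eps(\alpha).
  $$
\end{Definition}

\begin{TheoremX}
  \label{thm:A}
  For every compact hyperbolic invariant set $K$ of $\varphi^t$, there
  is $\eps>0$ such that
  $$
  \hbar(\alpha)\geq\hbar_\eps(\alpha)\geq
  \htop(K):=\htop(\varphi^t|_K).
  $$
\end{TheoremX}

The inequality between the outer terms is \cite[Thm.\
B]{CGGM:Reeb}. As in that paper, nothing is assumed about $c_1(TW)$ or
about the closed orbits away from $K$, and $K$ need not be locally
maximal. That one $\eps$ suffices is a small by-product of the proof.
We derive Theorem \ref{thm:A} from the following count. For
$\delta>0$, let $\CP=\CP(K,\delta)$ be the set of prime closed Reeb
orbits, taken up to time shift, that lie in the closed
$\delta$-neighborhood of $K$.

\begin{TheoremX}
  \label{thm:B}
  For $K$ as above and every sufficiently small $\delta>0$, there is
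  $\eps>0$ such that, for all $a\geq 2$, at most $\fb_\eps(a+1)$
  orbits in $\CP$ have period in $[a,\,a+\eps]$.
\end{TheoremX}

\begin{Remark}[Dimension three]
  As explained in \cite{CGGM:Reeb}, Theorem \ref{thm:A}, the bound
  $\hbar(\alpha)\leq\htop(\varphi^t)$ from \cite{FLS} and the results
  of \cite{LY,LS} give $\hbar(\alpha)=\htop(\varphi^t)$ when
  $\dim M=3$.
\end{Remark}

\begin{Remark}[What is quoted]
  We use without proof the textbook facts (H1)--(H3) of Section
  \ref{sec:hyp} and the standard facts (F1)--(F4) of Section
  \ref{sec:Floer}. The existence of the barcode is part of the
  definition. Beyond this, no result of \cite{CGGM:Inv,CGGM:Reeb} is
  used.
\end{Remark}

Section \ref{sec:prelim} fixes the notation and counts the orbits in
$\CP$, and Section \ref{sec:Floer} collects the Floer theory. In
Section \ref{sec:CE} we state the Crossing Energy Theorem and deduce
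Theorems \ref{thm:B} and \ref{thm:A} from it. Its proof occupies
Section \ref{sec:CE-pf}.

\section{Preliminaries, conventions, and notation}
\label{sec:prelim}

\subsection{Convex Hamiltonians, periodic orbits and the action}
Let $\WW=W\cup (M\times[1,\infty))$ be the completion of $W$. Its
Liouville form $\lambda$ equals $r\alpha$ on $M\times[1,\infty)$, and
$\omega=d\lambda$. The set $\CS$ of periods of closed Reeb orbits is
closed and nowhere dense. For a Hamiltonian $G$ and a loop $\gamma$
parametrized by $S^1_\tau=\R/\tau\Z$, set
$$
\omega(X_G,\cdot)=-dG,\qquad
\CA_G(\gamma)=\int\gamma^*\lambda-\int_0^\tau G(\gamma(t))\,dt .
$$

We say that $G$ is \emph{linear at infinity} if, outside a compact
set, it is an affine function of $r$ with positive slope not in $\CS$.
Such a $G$ is \emph{convex} if it is constant on $W$ and equal to
$g(r)$ elsewhere, where $g''>0$ on an interval $(1,r_{\max})$ and
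$g''=0$ beyond it. Then $X_G=g'(r)R$. For $T\geq 0$ below the slope,
define $r_T\geq 1$ by $g'(r_T)=T$ and put
\begin{equation}
  \label{eq:fa}
  \fa_G(T)=r_TT-g(r_T)=\max_{r\geq 1}\big(rT-g(r)\big),
  \quad\text{so that}\quad \fa_G'(T)=r_T .
\end{equation}
The points of $W$ are 1-periodic orbits of $G$ with action $\fa_G(0)$.
The other 1-periodic orbits correspond to the closed Reeb orbits of
period $T$ below the slope. They lie on the level $r_T$ and have
action $\fa_G(T)$.

\subsection{Closed orbits near a hyperbolic set}
\label{sec:hyp}
Fix a Riemannian distance $d$ on $M$. A map $x\colon\R\to M$, not
necessarily continuous, is an \emph{$\eta$-pseudo-orbit} if
$$
d\big(x(t+t'),\varphi^{t'}(x(t))\big)\leq\eta
\quad\text{for all $t\in\R$ and $0\leq t'\leq 1$.}
$$
For two maps $x,y\colon\R\to M$, set
$$
D(x,y)=\inf_\theta\,\sup_t\, d\big(x(t),y(\theta(t))\big),
$$
where $\theta$ runs over the increasing homeomorphisms of $\R$. The
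function $D$ is symmetric and satisfies the triangle inequality.

Let $K$ be a compact hyperbolic invariant set and let $U$ be its
closed $4\delta$-neighborhood. When $\delta>0$ is small enough, the
following hold; see \cite[Sect.\ 5.1 and 5.3]{FH}.
\begin{itemize}
\item[(H1)] \emph{Hyperbolicity.} The largest invariant subset of $U$
  is hyperbolic. Hence the closed orbits in $U$ are non-degenerate,
  and finitely many of them have period below a given bound.
\item[(H2)] \emph{Expansivity.} Two orbits $z,z'$ in $U$ with
  $D(z,z')\leq 3\delta$ differ only by a time shift.
\item[(H3)] \emph{Anosov Closing Lemma.} For every $\kappa\in(0,1)$
  there is $\eta=\eta(\kappa)>0$ with the following property. If $x$
  is a $\tau$-periodic $\eta$-pseudo-orbit in $U$ and $\tau\geq 1$,
  then there are a closed orbit $z$ of prime period at most
  $(1+\kappa)\tau$ and a homeomorphism $\theta$ of $\R$ such that
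  $\theta(t)-t$ is $\kappa$-Lipschitz and
  $d\big(x(t),z(\theta(t))\big)\leq\kappa$ for all $t$.
\end{itemize}
Fix such a $\delta<1$ from now on, and let $p(T)$ be the number of
orbits in $\CP$ of period at most $T$. For basic sets the next lemma
is part of a theorem of Bowen, \cite{Bo}. The inequality we need
follows directly from (H3), with no assumption on $K$.

\begin{Lemma}
  \label{lem:count}
  We have $\limsup_{T\to\infty}T^{-1}\log^+p(T)\geq\htop(K)$.
\end{Lemma}

\begin{proof}
  Assuming that $p(T)=O(2^{cT})$ with $c>0$, we show that
  $\htop(K)\leq c$. Fix $\rho\in(0,\delta)$ and an integer $L\geq 1$,
  and set $\kappa=\rho/L$. Fix an initial point on each orbit in
  $\CP$. Partition $K$ into $q$ cells of diameter at most $\rho$. Call
  an orbit segment of integer length $m\geq 1$ a \emph{return} if its
  ends lie in the same cell. We take the cells so small that the
  $m$-periodic extension of every return is an
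  $\eta(\kappa)$-pseudo-orbit.

  By (H3), a return of length $m$ is shadowed by $z\circ\theta$, where
  $z\in\CP$ has period at most $(1+\kappa)m$. We may assume that
  $0\leq\theta(0)<2m$. Label the return by $z$ and by the integers
  $\lfloor(\theta(jL)-jL)/\rho\rfloor$ for $0\leq j\leq m/L$.
  Consecutive integers differ by at most one, so there are at most
  $$
  p\big((1+\kappa)m\big)\,(2m/\rho+1)\,3^{m/L}
  $$
  labels. For two returns of length $m$ with the same label, the
  functions $\theta$ differ by at most $3\rho$ on $[0,m]$. Hence these
  returns stay within $C\rho$ of each other, where $C=2+3\max|R|$.

  Now take $x\in K$ and cut $\{0,\dots,n\}$ into consecutive blocks as
  follows. The first block starts at $0$. A block starting at $i$ ends
  at the last $j\leq n$ for which $\varphi^j(x)$ is in the cell of
  $\varphi^i(x)$. Different blocks start in different cells, so there
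  are at most $q$ blocks. Each is a return or a single point. Record
  the positions of the blocks, the label of each return and the cell
  of each single point. The number of possible records is at most a
  polynomial in $n$ times $2^{c(1+\kappa)n}3^{n/L}$. The orbits of two
  points with the same record are $C\rho$-close at the times
  $0,\dots,n$. Thus the $(n,C\rho)$-separated sets of $\varphi^1|_K$
  grow at exponential rate at most $c(1+\rho/L)+(\log 3)/L$. Let
  $L\to\infty$ and then $\rho\to 0$.
\end{proof}

\section{Filtered Floer and symplectic homology}
\label{sec:Floer}

\subsection{Floer cylinders and Floer homology}
Let $J$ be an $\omega$-compatible almost complex structure with
$dr\circ J=-r\alpha$ for large $r$. Lengths in $\WW$ are measured with
$\omega(\cdot,J\cdot)$. A \emph{Floer cylinder} for $G$ is a solution
$u\colon\R\times S^1_\tau\to\WW$ of $\p_su=J(\p_tu-X_G)$. In
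particular,
\begin{equation}
  \label{eq:floer}
  |\p_su|=|\p_tu-X_G|.
\end{equation}
Its energy is $E(u)=\iint|\p_su|^2\,ds\,dt$. Rescaling $s$ and $t$
identifies the orbits and cylinders of period $\tau$ for $G$ with
those of period one for $\tau G$, and it preserves action and energy.

For $G$ linear at infinity and $A$ not the action of a 1-periodic
orbit, $\HF^A(G)$ is the homology of the complex $\CF^A$ spanned by
the orbits of action below $A$ of a small regular perturbation of
$(G,J)$. Orbits in all free homotopy classes are included, as they
must be for Theorem \ref{thm:A} to hold. We need the following facts;
see \cite{Sa,Vi} for the first three.

\begin{itemize}
\item[(F1)] \emph{Limits.} Let $u$ be a Floer cylinder of finite
  energy in a compact set. Every sequence $s_j\to\pm\infty$ has a
  subsequence along which $u(s_j,\cdot)$ converges in $C^1$ to a
  periodic orbit $y_\pm$, and $E(u)=\CA_G(y_-)-\CA_G(y_+)$.

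\item[(F2)] \emph{Compactness.} If $G$ is linear in $r$ with slope not
  in $\CS$ and $dr\circ J=-r\alpha$ on $\{r\geq r_0\}$, then the
  cylinders joining 1-periodic orbits do not enter $\{r>r_0\}$. Fix
  the period and let $(G_j,J_j)\to(G,J)$ in $C^\infty$. Any sequence
  of Floer cylinders for $(G_j,J_j)$ with bounded energy and images in
  a fixed compact set has a subsequence converging in
  $C^\infty_{\mathrm{loc}}$ to a Floer cylinder for $(G,J)$.

\item[(F3)] \emph{Continuation.} For $G\leq G'$ there are functorial
  continuation maps $\HF^A(G)\to\HF^A(G')$. On the total homology
  $\HF$, they are defined whenever the slope does not decrease, and
  they are isomorphisms when the slopes agree. So $\HF(G)$ is
  canonically a space $F(T)$ depending only on the slope $T$, and
  there are maps $F(T)\to F(T')$ for $T<T'$.

\item[(F4)] \emph{Local Floer homology.} Let $\tz$ be the 1-periodic
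  orbit of a convex $G$ corresponding to a non-degenerate prime Reeb
  orbit $z$. Let $N_z$ be the set of loops within a small fixed
  $C^0$-distance of the circle of time shifts of $\tz$. Then $N_z$
  contains no other 1-periodic orbits. There are arbitrarily
  $C^\infty$-small perturbations of $G$, supported near $\tz$, with
  exactly two orbits in $N_z$, both non-degenerate. For every
  sufficiently small regular perturbation with this property, the
  cylinders that stay in $N_z$ contribute zero to the differential:
  the local Floer homology is $\Ho_*(S^1;\F)$. See \cite[Sect.\
  2]{CFHW} for $\F=\Z_2$, and \cite[Sect.\ 4]{BO} for the signs, which
  cancel because prime orbits are good.
\end{itemize}

\subsection{Symplectic homology}
\label{sec:SH}
By definition, $\SH^T(\alpha)=\varinjlim\HF^T(G)$, where $G$ is linear
at infinity and negative on $W$. The rank of the map
$\SH^T(\alpha)\to\SH^{T'}(\alpha)$ is the number of bars containing
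both $T$ and $T'$. The next lemma is well known, cf.\ \cite{Vi} and
\cite[Sect.\ 3.3]{CGGM:Reeb}, and we include the proof.

\begin{Lemma}
  \label{lem:SH}
  Let $G$ be convex. For positive $T\notin\CS$ below the slope of $G$,
  there are isomorphisms $\SH^T(\alpha)\cong\HF^{\fa_G(T)}(G)$ that
  commute with the maps increasing $T$.
\end{Lemma}

\begin{proof}
  Pick $T_-<T$ close to $T$, so that $[T_-,T]\cap\CS=\emptyset$. Let
  $G_T\leq G$ equal $G$ up to the level $r_{T_-}$ and be radial beyond
  it, with derivative increasing from $T_-$ to the slope $T$. The
  1-periodic orbits of $G_T$ are exactly those of $G$ with action
  below $\fa_G(T)$, and $G_T=G$ near them. Perturb the two
  Hamiltonians in the same way near these orbits, keeping the
  inequality. A continuation cylinder for the linear homotopy strictly
  lowers the action unless it is independent of $s$, and the
  $s$-independent cylinders are regular. So the continuation map
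  $\CF(G_T)\to\CF^{\fa_G(T)}(G)$ is triangular with $\pm1$ on the
  diagonal, and
  \begin{equation}
    \label{eq:F}
    F(T)\cong\HF^{\fa_G(T)}(G).
  \end{equation}
  The function $G_T$ is a smoothing of
  $\max_{0\leq T'\leq T}(rT'-\fa_G(T'))$, which increases with $T$ and
  with $G$. We can therefore keep the Hamiltonians $G_T$ ordered when
  $T$ increases or $G$ strictly increases. By (F3), the isomorphisms
  \eqref{eq:F} then commute with the corresponding maps.

  Finally, take a strictly increasing cofinal sequence of convex
  Hamiltonians $G^k$ with $G^k|_W\to 0$ and $r_{\max}\to 1$. By
  \eqref{eq:fa}, $\fa_{G^k}$ tends to the identity locally uniformly.
  Since $T\notin\CS$, we have
  $\HF^T(G^k)=\HF^{\fa_{G^k}(T)}(G^k)\cong F(T)$ for large $k$. Hence
  $\SH^T(\alpha)\cong F(T)$, naturally in $T$. Combine this with
  \eqref{eq:F}.
\end{proof}

\section{Crossing energy}
\label{sec:CE}

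\subsection{Crossing Energy Theorem}
Fix a smooth Hamiltonian $H$ that vanishes on $W$ and equals $h(r)$
elsewhere, with
$$
h''>0\text{ on }(1,3),\qquad h'(2)=1,\qquad h'=2\text{ on }[3,\infty).
$$
Fix also a time-independent $J$ with $dr\circ J=-r\alpha$ for
$r\geq 3$, and set $V=W\cup(M\times[1,3])$.

A closed Reeb orbit $z$ of period $T<2\tau$ determines a
$\tau$-periodic orbit $\tz$ of $H$, on the level where
$h'=T/\tau$. A cylinder is \emph{asymptotic} to $\tz$ at an end if all
of its limits at that end, in the sense of (F1), are time shifts of
$\tz$.

\begin{Theorem}[Crossing Energy Theorem]
  \label{thm:CE}
  There is $\sigma\in(0,1)$ with the following property. Let
  $\tau\geq 1$ and let $z\in\CP$ have period $T\in[\tau,\,\tau+\sigma]$.
  Let $u\colon\R\times S^1_\tau\to V$ be a Floer cylinder for $H$ with
  $E(u)\leq\sigma$, asymptotic to $\tz$ at one of the ends. Then $u$
  is independent of $s$.
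\end{Theorem}

This is our counterpart of \cite[Thm.\ 5.1]{CGGM:Reeb}. It covers only
a short range of periods for each $\tau$, which is all we need. On the
other hand, it requires neither local maximality nor a condition
on~$h'''$.

\subsection{Proof of Theorems \ref{thm:B} and \ref{thm:A}}
Set $\eps=\sigma/21$. Fix $a\geq 2$ and let $Z\subset\CP$ be the
finite set of orbits with period in $[a,\,a+\eps]$.

\step{Step 1: The action window.} Choose $\tau\in(a-\eps,\,a)$ with
$2\tau\notin\CS$. Then $\tau H$ is convex, and Theorem \ref{thm:CE}
applies to every $z\in Z$. Choose four numbers outside $\CS$ with
$$
a-3\eps<T_0<T_1<a<a+\eps<T_2<T_3<a+4\eps,
$$
such that $T_1-T_0>\eps$ and $T_3-T_2>\eps$. They lie in $(0,2\tau)$.
Put $A_i=\fa_{\tau H}(T_i)$. By \eqref{eq:fa},
$1\leq\fa'_{\tau H}\leq 3$, so $A_3-A_0<\sigma$. The orbits $\tz$ with
$z\in Z$ have action in $(A_1,A_2)$.

\step{Step 2: Perturbation.} Take pairwise disjoint sets $N_z$,
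$z\in Z$, as in (F4). Let $(\tH,\tJ)$ be a regular $\tau$-periodic
perturbation of $(H,J)$, supported in $V$, with exactly two orbits in
each $N_z$. We claim that, if the perturbation is small enough, every
Floer cylinder for $(\tH,\tJ)$ with energy at most $\sigma$ and one
end in $N_z$ stays in $N_z$.

Suppose not. Then there are perturbations tending to zero and
cylinders $u_j$ of energy at most $\sigma$ that leave $N_z$ and have,
say, their negative ends in $N_z$. These ends approach the circle of
time shifts of $\tz$. So, for large $j$, we can shift $s$ to make
$s=0$ the first time at which $u_j(s,\cdot)\in\p N_z$. By (F2), a
subsequence converges to a Floer cylinder $u$ for $(H,J)$ in $V$ with
$E(u)\leq\sigma$, with $u(s,\cdot)\in N_z$ for $s\leq 0$, and with
$u(0,\cdot)\in\p N_z$. This cylinder is asymptotic to $\tz$ at
$-\infty$ and depends on $s$, contrary to Theorem \ref{thm:CE}. The
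claim is proved.

Let $C_0\subset\dots\subset C_3$ be the subcomplexes of the Floer
complex of $(\tH,\tJ)$ given by the action bounds $A_0,\dots,A_3$. For
a small perturbation, Lemma \ref{lem:SH} identifies $\Ho(C_i)$ with
$\SH^{T_i}(\alpha)$. Let $X$ be the span of the $2|Z|$ generators
lying in the sets $N_z$, and let $\pi\colon C_3\to X$ be the
coordinate projection. These generators have action in $(A_1,A_2)$. A
cylinder joining one of them to a generator with action in $[A_0,A_3)$
has energy less than $\sigma$. By the claim and (F4), such cylinders
contribute zero to the differential $\p$. Therefore,
\begin{equation}
  \label{eq:X}
  X\subset C_2,\qquad \pi(C_1)=0,\qquad \p X\subset C_0,\qquad
  \pi(\p C_3)=0 .
\end{equation}

\step{Step 3: Counting bars.} This step is a variant of \cite[Prop.\
3.8]{CGG}. Consider the map $\Delta\colon X\to\Ho(C_1)$ sending $x$ to
$[\p x]$. By \eqref{eq:X}, its image lies in the image of $\Ho(C_0)$.
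If $\Delta x=0$, then $\p x=\p y$ for some $y\in C_1$, and $x-y$ is a
cycle in $C_2$ with $\pi(x-y)=x$. Again by \eqref{eq:X}, $\pi$
descends to $\Ho(C_3)$. So $\ker\Delta$ lies in the image of the
composition $\Ho(C_2)\to\Ho(C_3)\to X$. Hence
$$
2|Z|=\dim X\leq
\rk\big(\SH^{T_0}(\alpha)\to\SH^{T_1}(\alpha)\big)+
\rk\big(\SH^{T_2}(\alpha)\to\SH^{T_3}(\alpha)\big).
$$
Each of the two ranks counts bars that are longer than $\eps$ and
begin below $a+1$. Thus $|Z|\leq\fb_\eps(a+1)$, which is Theorem
\ref{thm:B}.

\step{Step 4: Growth rates.} Covering $[2,T]$ by intervals of length
$\eps$, we obtain
$$
p(T)\leq p(2)+(T/\eps+1)\,\fb_\eps(T+1).
$$
By Lemma \ref{lem:count}, $\hbar_\eps(\alpha)\geq\htop(K)$. This
proves Theorem \ref{thm:A}.\hfill\qed

\section{Proof of the Crossing Energy Theorem}
\label{sec:CE-pf}

Let $\tau$, $z$, $T$ and $u$ be as in Theorem \ref{thm:CE}, with
$\sigma\in(0,1)$ still to be chosen. We assume that $u$ is asymptotic
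to $\tz$ at $-\infty$; the other case is symmetric. Below, $C$ denotes
various constants and $o(1)$ a quantity tending to zero with
$\sigma$. Both are \emph{uniform in $\tau$, $z$, $u$ and the index
$k$}. Integrals in $t$ are taken over $S^1_\tau$, and $d$ also denotes
the distance in $\WW$.

\step{Step 1: A chain of loops.} For each $k\in\Z$ choose
$s_k\in[k,\,k+1]$ with $\int|\p_su(s_k,t)|^2\,dt\leq\sigma$, which is
possible since $E(u)\leq\sigma$. Set $\gamma_k=u(s_k,\cdot)$. By
\eqref{eq:floer} and the Cauchy--Schwarz inequality in $s$,
\begin{equation}
  \label{eq:chain}
  \int|\dot\gamma_k-X_H|^2\,dt\leq\sigma,\qquad
  \int d(\gamma_k,\gamma_{k+1})^2\,dt\leq 2\sigma .
\end{equation}
Since $X_H$ is bounded on $V$, the first inequality gives
$d(\gamma_k(t),\gamma_k(t'))\leq C|t-t'|^{1/2}$ for $|t-t'|\leq 1$.

Now let $\phi\geq 0$ be a function on $S^1_\tau$ that satisfies a
H\"older bound of this form. Then $\phi\geq\frac12\max\phi$ on an
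interval of length $\min\{1,(\max\phi/2C)^2\}$. Hence
\begin{equation}
  \label{eq:sup}
  \int\phi\,dt\leq C\sigma\quad\Longrightarrow\quad\max\phi=o(1).
\end{equation}
Taking $\phi=d(\gamma_k,\gamma_{k+1})^2$, we see that
\begin{equation}
  \label{eq:close}
  \max_t d\big(\gamma_k(t),\gamma_{k+1}(t)\big)=o(1).
\end{equation}

\step{Step 2: The second action functional.} Fix a smooth function $f$
with compact support in $(1,3)$ such that $(r-2)f(r)\geq 0$ and
$f'(2)>0$. Put
$$
\beta=f(r)\alpha,\qquad \Psi(r)=\int_2^r f(\rho)h''(\rho)\,d\rho .
$$
Extend $\beta$ by zero and $\Psi$ by a constant over $W$. Then
$\Psi\geq 0$ on $\WW$, and $\Psi$ vanishes only on the level $r=2$. As
$h''$ is bounded away from zero on the support of $f$, we have
$f(r)^2=2\int_2^rff'\leq C\Psi(r)$, and so
\begin{equation}
  \label{eq:beta}
  |\beta|^2\leq C\Psi .
\end{equation}
For a loop $\gamma\colon S^1_\tau\to\WW$, define
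$$
\CB(\gamma)=\int\big(\beta(\dot\gamma-X_H)+\Psi(\gamma)\big)\,dt .
$$
Since $X_H=h'R$, we have $\beta(X_H)=fh'$ and
$$
d\big(\Psi-\beta(X_H)\big)=-f'h'\,dr=d\beta(X_H,\cdot).
$$
Consequently, just as for the usual action,
$$
\frac{d}{ds}\CB\big(u(s,\cdot)\big)
=\int d\beta(\p_su,\,\p_tu-X_H)\,dt .
$$
By \eqref{eq:floer}, the right-hand side is at most
$C\int|\p_su|^2\,dt$ in absolute value. Thus $\CB$ varies along $u$ by
at most $C\sigma$. Moreover, $\tz$ lies on the level $r_*\geq 2$ where
$h'(r_*)=T/\tau$, and so
$$
\CB(\tz)=\tau\Psi(r_*)\leq C\tau\big(h'(r_*)-h'(2)\big)
=C(T-\tau)\leq C\sigma .
$$
It follows that $\CB(\gamma_k)\leq C\sigma$ for all $k$. By
\eqref{eq:beta},
$$
|\beta(\dot\gamma_k-X_H)|\leq
\tfrac12\Psi(\gamma_k)+C|\dot\gamma_k-X_H|^2 .
$$
Integrating this and using \eqref{eq:chain}, we obtain
$$
\tfrac12\int\Psi(\gamma_k)\,dt\leq\CB(\gamma_k)+C\sigma\leq C\sigma .
$$
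Now apply \eqref{eq:sup} to $\phi=\Psi\circ\gamma_k$. For small
$\sigma$, we conclude that $\gamma_k$ lies in $M\times(1,3)$ and
\begin{equation}
  \label{eq:level}
  \max_t\big|r(\gamma_k(t))-2\big|=o(1).
\end{equation}

\step{Step 3: Pseudo-orbits.} Let $x_k\colon\R\to M$ be the projection
of $\gamma_k$, viewed as a $\tau$-periodic curve. The vector
$\dot x_k-R$ is the sum of $(h'(r)-1)R$ and the projection of
$\dot\gamma_k-X_H$. Recall that $h'(2)=1$. By \eqref{eq:level} and
\eqref{eq:chain}, the integral of $|\dot x_k-R|$ over any unit
interval is $o(1)$. By Gronwall's inequality, $x_k$ is an
$o(1)$-pseudo-orbit of the Reeb flow. With \eqref{eq:close} in mind,
we can now fix $\sigma$ so small that, for all $k$,
\begin{itemize}
\item $x_k$ is an $\eta(\delta)$-pseudo-orbit, with $\eta$ as in (H3);
\item $D(x_k,x_{k+1})\leq\delta$ and $|r\circ\gamma_k-2|\leq 1/2$.
\end{itemize}

\step{Step 4: Induction along the chain.} We claim that
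$D(x_k,z)\leq\delta$ for all $k$. This holds for $k$ near $-\infty$,
because $u$ is asymptotic to $\tz$. Suppose that it holds for $k$.
Then $D(x_{k+1},z)\leq 2\delta$. As $z$ lies within $\delta$ of $K$,
the curve $x_{k+1}$ lies within $3\delta$ of $K$. By (H3), there is a
closed orbit $z'$ with $D(x_{k+1},z')\leq\delta$. This orbit lies in
$U$ and $D(z',z)\leq 3\delta$, so by (H2) it is a time shift of $z$.
Hence $D(x_{k+1},z)\leq\delta$, and the claim follows.

By (F1), a subsequence of the loops $\gamma_k$, $k\to+\infty$,
converges to a $\tau$-periodic orbit $y$ of $H$. It lies on a level
$r\in[3/2,\,5/2]$ and corresponds to a closed Reeb orbit $z''$ with
$D(z'',z)\leq\delta$. By (H2), $z''$ is an iterate of $z$ up to time
shift. Its period is $\tau h'(r)<2\tau\leq 2T$, so it traverses $z$
only once. Thus $y$ is a time shift of $\tz$, and
$E(u)=\CA_H(\tz)-\CA_H(y)=0$. This completes the proof of Theorem
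\ref{thm:CE}.\hfill\qed

\begin{thebibliography}{CGGM26}

\bibitem[Ah]{Ah}
  J. Ahn, A lower bound for relative symplectic cohomology barcode
  entropy, Preprint arXiv:2606.09164.

\bibitem[BO]{BO}
  F. Bourgeois, A. Oancea, Symplectic homology, autonomous
  Hamiltonians, and Morse--Bott moduli spaces, \emph{Duke Math.\ J.},
  \textbf{146} (2009), 71--174.

\bibitem[Bo]{Bo}
  R. Bowen, Periodic orbits for hyperbolic flows, \emph{Amer.\ J.\
    Math.}, \textbf{94} (1972), 1--30.

\bibitem[CFHW]{CFHW}
  K. Cieliebak, A. Floer, H. Hofer, K. Wysocki, Applications of
  symplectic homology II: Stability of the action spectrum,
  \emph{Math.\ Z.}, \textbf{223} (1996), 27--45.

\bibitem[CFP]{CFP}
  K. Cieliebak, U. Frauenfelder, G.P. Paternain, Symplectic topology
  of Ma\~n\'e's critical values, \emph{Geom.\ Topol.}, \textbf{14}
  (2010), 1765--1870.

\bibitem[CGG]{CGG}
  E. \c{C}ineli, V.L. Ginzburg, B.Z. G\"urel, Topological entropy of
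  Hamiltonian diffeomorphisms: a persistence homology and Floer theory
  perspective, \emph{Math.\ Z.} (2024); arXiv:2111.03983.

\bibitem[CGGM23]{CGGM:Inv}
  E. \c{C}ineli, V.L. Ginzburg, B.Z. G\"urel, M. Mazzucchelli,
  Invariant sets and hyperbolic closed Reeb orbits, arXiv:2309.04576.

\bibitem[CGGM24]{CGGM:Reeb}
  E. \c{C}ineli, V.L. Ginzburg, B.Z. G\"urel, M. Mazzucchelli, On the
  barcode entropy of Reeb flows, arXiv:2401.01421.

\bibitem[CGGM26]{CGGM:Notes}
  E. \c{C}ineli, V.L. Ginzburg, B.Z. G\"urel, M. Mazzucchelli, Topics
  in symplectic dynamics: barcode entropy, Preprint arXiv:2605.25965.

\bibitem[FLS]{FLS}
  E. Fender, S. Lee, B. Sohn, Barcode entropy for Reeb flows on
  contact manifolds with Liouville fillings, \emph{Commun.\ Contemp.\
    Math.} (2025); arXiv:2305.04770.

\bibitem[Fe]{Fe}
  R. Fernandes, Wrapped Floer homology and hyperbolic sets, Preprint
  arXiv:2501.06654.

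\bibitem[FH]{FH}
  T. Fisher, B. Hasselblatt, \emph{Hyperbolic Flows}, Zurich Lectures
  in Advanced Mathematics, European Mathematical Society, 2019.

\bibitem[GG]{GG}
  V.L. Ginzburg, B.Z. G\"urel, Hyperbolic fixed points and periodic
  orbits of Hamiltonian diffeomorphisms, \emph{Duke Math.\ J.},
  \textbf{163} (2014), 565--590.

\bibitem[GGM]{GGM}
  V.L. Ginzburg, B.Z. G\"urel, M. Mazzucchelli, Barcode entropy of
  geodesic flows, \emph{J.\ Eur.\ Math.\ Soc.},
  doi:10.4171/JEMS/1572.

\bibitem[LY]{LY}
  Z. Lian, L.-S. Young, Lyapunov exponents, periodic orbits, and
  horseshoes for semiflows on Hilbert spaces, \emph{J.\ Amer.\ Math.\
    Soc.}, \textbf{25} (2012), 637--665.

\bibitem[LS]{LS}
  Y. Lima, O.M. Sarig, Symbolic dynamics for three-dimensional flows
  with positive topological entropy, \emph{J.\ Eur.\ Math.\ Soc.},
  \textbf{21} (2019), 199--256.

\bibitem[Sa]{Sa}
  D.A. Salamon, Lectures on Floer homology, in \emph{Symplectic
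    Geometry and Topology}, IAS/Park City Math.\ Ser., vol.\ 7, Amer.\
  Math.\ Soc., 1999, 143--229.

\bibitem[Vi]{Vi}
  C. Viterbo, Functors and computations in Floer homology with
  applications, I, \emph{Geom.\ Funct.\ Anal.}, \textbf{9} (1999),
  985--1033.

\end{thebibliography}
\end{document}
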